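\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}

\begin{document}

\title[A short proof of the trace formula]
{A short proof of the trace formula\\ for differential operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a perturbation of $H_0=i^{-N}\partial^N$ in $L^2(\R)$ by lower order
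terms with short-range coefficients. \"Ostensson and Yafaev expressed the trace
of $(H-z)^{-1}-(H_0-z)^{-1}$, and the perturbation determinant, through a
Wronskian of solutions of $Hu=zu$. We give a short proof of both formulas under
the original assumptions. The free resolvent is reached from a Volterra kernel
by steps of rank one. Each step multiplies the Fredholm determinant by one
transmission coefficient, and the Wronskian is the product of the same
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Consider, for an arbitrary $N\geq1$, the operators
\[
H_0=i^{-N}\partial^N,\qquad H=H_0+V,\qquad
V=\sum_{k=1}^N v_k(x)\partial^{k-1},\qquad \partial=d/dx,
\]
defined in $L^2(\R)$ on the Sobolev class $\HH^N(\R)$. The coefficients are
complex-valued, and our only assumption is that
\begin{equation}\label{eq:V}
\rho^{-1}v_k\in L^2(\R),\quad k=1,\ldots,N,\qquad
\rho(x)=(1+x^2)^{-\alpha/2},
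\end{equation}
for some $\alpha>1/2$. Note that $\rho\in L^2(\R)$, so that $v_k\in L^1(\R)$.
We write $R_0(z)$ and $R(z)$ for the resolvents of $H_0$ and $H$.

For $N=2$, the trace of $R(z)-R_0(z)$ was calculated by V.~S.~Buslaev and
L.~D.~Faddeev \cite{BF} (the half-line) and by Faddeev \cite{F} (the line).
The case of an arbitrary $N$ is due to J.~\"Ostensson and D.~R.~Yafaev
\cite{OY}. Our aim is to give a simpler proof of their result.

\medskip

{\bf 1.2.}
Let us state this result. For $z\notin\sigma(H_0)$, the equation $\z^N=i^Nz$
has $N$ distinct roots, none of them on the imaginary axis. We number them so
that
\begin{equation}\label{eq:order}
\Re\z_1\geq\cdots\geq\Re\z_n>0>\Re\z_{n+1}\geq\cdots\geq\Re\z_N .
\end{equation}
Solutions $u_1,\ldots,u_N$ of the differential equation
$i^{-N}u^{(N)}+Vu=zu$ will be called a {\it Jost family} if
\begin{equation}\label{eq:Jost}
u_j^{(k-1)}(x)=e^{\z_jx}\big(\z_j^{k-1}+o(1)\big),\qquad k=1,\ldots,N,
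\end{equation}
where $x\to-\infty$ for $j\leq n$ and $x\to+\infty$ for $j>n$. For $N>2$ such a
family is in general not unique. Its normalized Wronskian is
\begin{equation}\label{eq:Delta}
\Delta(x,z)=\det\big\{u_j^{(k-1)}(x)\big\}_{k,j=1}^N\Big/
\det\big\{\z_j^{k-1}e^{\z_jx}\big\}_{k,j=1}^N .
\end{equation}

We shall prove that Jost families exist, that $\Delta(x,z)$ is the same for
all of them and is analytic in $z$, and that
\begin{equation}\label{eq:trace}
\Tr\big(R(z)-R_0(z)\big)=-\Delta(x,z)^{-1}\,d\Delta(x,z)/dz
\end{equation}
for all $x\in\R$ and $z\notin\sigma(H)$. If $v_N=0$, then moreover
\begin{equation}\label{eq:PD}
\Delta(x,z)=\Det\big(I+VR_0(z)\big).
\end{equation}
These are Theorems 6.3 and 6.4 of \cite{OY}. Both follow from the identity
\begin{equation}\label{eq:main}
\Delta(x,z)=\exp\Big(i^N\int_x^\infty v_N(y)\,dy\Big)\,d(K_z),
\end{equation}
where $d$ is the classical Fredholm series and $K_z(x,y)$ is the kernel of
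$VR_0(z)$, with the diagonal values $K_z(x,x)=K_z(x,x+0)$.

\medskip

{\bf 1.3.}
The kernel $K_z$ is the sum of a Volterra kernel and of $n$ kernels of rank
one, which contain the factors $e^{\z_j(x-y)}$, $j\leq n$. These summands grow
exponentially, and in general no single weight makes all of them bounded. We
therefore add the terms of rank one {\it one at a time}, in the order
\eqref{eq:order}, and use the weight $e^{\z_jx}$ at the $j$th step. The
Fredholm series is insensitive to the change of weight. For small coefficients,
the integral equation that arises at the $j$th step gives both the ratio of two
consecutive determinants and a solution of the differential equation. The
Wronskian of these solutions is triangular at infinity, which yields
\eqref{eq:main}. Smallness is removed with the help of a coupling constant that
acts on a bounded interval only, and hence does not affect the asymptotics
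\eqref{eq:Jost}.

Section 2 contains the facts about determinants that we need. In Section 3 we
prove \eqref{eq:main} for a first order system. Formulas \eqref{eq:trace} and
\eqref{eq:PD} are deduced in Section 4.

\medskip

{\bf 1.4.}
The proof in \cite{OY} constructs the kernel of $R(z)$ for compactly supported
coefficients and integrates it over the diagonal, using asymptotics for the
dual system. It then passes to the limit in the cut-off Jost solutions and
resolvents, and obtains \eqref{eq:PD} from high energy asymptotics.

Another approach goes back to R.~Jost and A.~Pais \cite{JP} and calculates the
determinant directly. The splitting of a kernel into Volterra and finite rank
parts is developed in \cite[Chapter XIII]{GGK} and \cite{GM}. The work closest
to ours is that of F.~Gesztesy, Y.~Latushkin and K.~A.~Makarov
\cite[Theorem 8.3]{GLM}, who proved an identity of type \eqref{eq:main} for
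first order systems with integrable perturbations. They apply \cite{GM} to
cut-off coefficients and remove the cut-off by means of generalized Jost
solutions, which are constructed separately. I.~Karambal and S.~J.~A.~Malham
\cite{KM} give a direct proof for bounded continuous traceless perturbations
with a finite second moment, assuming that the Birman--Schwinger operator is of
trace class. This covers neither \eqref{eq:V} nor the case $v_N\neq0$.

The proof below needs no kernel of $R(z)$, no dual system, no limit of cut-off
problems and no high energy estimates, and it never considers the dependence of
individual solutions on $z$. It does use the textbook properties of
determinants listed in subs.~2.1. Its separate ingredients are known. The
calculation in Lemma~\ref{rule} occurs in the proof of \cite[Theorem 3.3]{GM},
and Lemma~\ref{trcl} is a variant of the factorization in
\cite[Theorem XI.21]{RS}. Equations of type \eqref{eq:IE} and the triangular
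behavior of their solutions are standard in inverse scattering
\cite{BC,BDT,C}; the link between the limits of these solutions and Wronskians
can be found in \cite{BDT}. For $N=2$ there is only one step, which is the
familiar relation between the determinant and the transmission coefficient
\cite[Proposition 5.7]{S}. Our contribution is the way of combining these
ingredients described in subs.~1.3.

\section{Fredholm determinants}

{\bf 2.1.}
We denote by $\gS_1$ and $\gS_2$ the trace and Hilbert--Schmidt classes.
Integrals without limits are taken over $\R$. The following facts can be found
in \cite[Chapter IV]{GK} and \cite[Chapters 3 and 9]{S}. We have
$\Det(I+B)=1+\Tr B+O(\|B\|_{\gS_1}^2)$ as $B\to0$ in $\gS_1$, and
$\Det(I+B)=1+\Tr B$ if $B$ has rank one. If $A,B$ are bounded and
$AB,BA\in\gS_1$, then $\Det(I+AB)=\Det(I+BA)$. The regularized determinant
$\Det_2(I+A)=\Det((I+A)e^{-A})$ is an analytic function of $A\in\gS_2$. It
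vanishes exactly when $I+A$ is not invertible, and
\begin{equation}\label{eq:mult}
\Det_2\big((I+A)(I+B)\big)=\Det_2(I+A)\Det(I+B)\,e^{-\Tr(B+AB)},
\quad B\in\gS_1 .
\end{equation}

Let $\mathcal K$ be the class of kernels $K(x,y)$ that are square integrable on
$\R^2$ and whose diagonal values $K(x,x)$, regarded as part of the data, are
integrable on $\R$. A kernel and its operator are denoted by the same letter.
Put
\begin{equation}\label{eq:Fred}
d(K)=1+\sum_{m=1}^\infty\frac1{m!}\int_{\R^m}
\det\{K(x_p,x_q)\}_{p,q=1}^m\,dx_1\cdots dx_m .
\end{equation}
For $K\in\mathcal K$ the series converges, and the Hilbert--Carleman formula
(\cite[Chapter X]{GGK}, \cite[Chapter 9]{S}) reads
\begin{equation}\label{eq:HC}
d(K)=\exp\Big(\int K(x,x)\,dx\Big)\Det_2(I+K).
\end{equation}
(It is usually stated for $K(x,x)=0$. Expanding the determinants in
\eqref{eq:Fred} in their diagonal entries produces the exponential factor.)

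Two properties of \eqref{eq:Fred} hold term by term. First, $d(K)=1$ if
$K(x,y)=0$ for $x\leq y$, because the row with the smallest $x_p$ is zero.
Second, the series is unchanged if $K$ is replaced by a {\it conjugate} kernel
$\omega(x)^{-1}K(x,y)\omega(y)$, where $\omega$ is any continuous function
without zeros. In particular, $d$ is defined for all kernels conjugate to
kernels from $\mathcal K$.

The next rule will give each of the formulas \eqref{eq:trace}, \eqref{eq:PD}
and \eqref{eq:main}.

\begin{lemma}\label{rule}
Let $A,F\in\mathcal K$. Suppose that $I+A$ is invertible, $F\in\gS_1$ and
$\Tr F=\int F(x,x)\,dx$. Then
\[
d(A+F)=d(A)\Det\big(I+(I+A)^{-1}F\big).
\]
\end{lemma}

\begin{proof}
Take $B=(I+A)^{-1}F$ in \eqref{eq:mult}, so that $B+AB=F$, and use
\eqref{eq:HC}.
\end{proof}

{\bf 2.2.}
The conditions on $F$ will be checked as follows.

\begin{lemma}\label{trcl}
Let $\rho^{-1}v\in L^2(\R)$, and let $b\in\HH^1(\R)$ be continuous. Then the
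operator with kernel $F(x,y)=v(x)b(x-y)$ belongs to $\gS_1$, and
$\Tr F=\int F(x,x)\,dx$.
\end{lemma}

\begin{proof}
Apply the identity
$\phi(x)=\int_{-\infty}^xe^{t-x}(\phi(t)+\phi'(t))\,dt$ to
$\phi(t)=\rho(t)b(t-y)$. It shows that $F(x,y)=\int F_1(x,t)F_2(t,y)\,dt$ for
all $x,y$, where $F_1(x,t)=\rho(x)^{-1}v(x)e^{t-x}$ for $t<x$, $F_1(x,t)=0$ for
$t\geq x$, and
\[
F_2(t,y)=\big(\rho(t)+\rho'(t)\big)b(t-y)+\rho(t)b'(t-y).
\]
Both kernels are square integrable. Hence $F=F_1F_2\in\gS_1$ and
$\Tr F=\iint F_1(x,t)F_2(t,x)\,dt\,dx=\int F(x,x)\,dx$.
\end{proof}

\section{Integral equations}

{\bf 3.1.}
Here we study the system
\begin{equation}\label{eq:sys}
\vu'(x)=Z\vu(x)-\vf\,\vg(x)\vu(x),\qquad Z=\diag(\z_1,\ldots,\z_N).
\end{equation}
The numbers $\z_j$ satisfy \eqref{eq:order}, $\vf=(f_1,\ldots,f_N)^t$ is a
constant column, and $\vg=(g_1,\ldots,g_N)$ is a row with
$\rho^{-1}g_j\in L^2(\R)$. We allow $n=0$ and $n=N$; empty products and
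determinants equal $1$. Let $\ve_1,\ldots,\ve_N$ be the standard basis of
$\mathbb C^N$. A Jost family now consists of solutions $\vu_1,\ldots,\vu_N$
such that $e^{-\z_jx}\vu_j(x)\to\ve_j$, where $x\to-\infty$ for $j\leq n$ and
$x\to+\infty$ for $j>n$. Given such a family, we set
\[
\Delta(x)=\det\{e^{-\z_1x}\vu_1(x),\ldots,e^{-\z_Nx}\vu_N(x)\}.
\]

For $j=0,\ldots,N$, let $P_j$ be the projection onto the first $j$ coordinates,
and put
\begin{equation}\label{eq:Kj}
E_j(x)=\begin{cases}e^{Zx}(I-P_j),&x>0,\\ -e^{Zx}P_j,&x\leq0,\end{cases}
\qquad K_j(x,y)=\vg(x)E_j(x-y)\vf .
\end{equation}
Each $E_j$ is a fundamental solution for $\partial-Z$. The function $E_n$
decays exponentially, so that $K_n\in\mathcal K$. The other functions grow, but
\eqref{eq:order} implies that
\begin{equation}\label{eq:bound}
|e^{-\z_jx}E_{j-1}(x)|\leq1,\qquad x\in\R,\quad j=1,\ldots,N.
\end{equation}
Our goal in this section is the identity
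\begin{equation}\label{eq:id}
\Delta(x)=\exp\Big(\int_x^\infty\vg(y)\vf\,dy\Big)\,d(K_n).
\end{equation}

\medskip

{\bf 3.2.}
In this subsection and the next one we assume that
\begin{equation}\label{eq:small}
\varepsilon:=|\vf|\,\|\rho\|_{L^2}\|\rho^{-1}\vg\|_{L^2}<(3N)^{-1}.
\end{equation}
For $j=1,\ldots,N$, consider the equation
\begin{equation}\label{eq:IE}
\vw_j(x)=\ve_j-\int e^{-\z_j(x-y)}E_{j-1}(x-y)\vf\,h_j(y)\,dy,
\qquad h_j=\vg\vw_j .
\end{equation}
By \eqref{eq:bound}, the integral operator here has norm at most
$|\vf|\,\|\vg\|_{L^1}\leq\varepsilon$ on bounded continuous functions. So the
equation has a solution, and
\begin{equation}\label{eq:close}
|\vw_j(x)-\ve_j|\leq\varepsilon(1-\varepsilon)^{-1}<(2N)^{-1},\qquad x\in\R.
\end{equation}
Therefore the matrix $M(x)=\{\vw_1(x),\ldots,\vw_N(x)\}$ and its inverse are
bounded on $\R$. In components, \eqref{eq:IE} means that
\begin{equation}\label{eq:comp}
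\begin{aligned}
w_{l,j}(x)&=f_l\int_x^\infty e^{(\z_l-\z_j)(x-y)}h_j(y)\,dy,&&l<j,\\
w_{l,j}(x)&=\delta_{l,j}-f_l\int_{-\infty}^x e^{(\z_l-\z_j)(x-y)}h_j(y)\,dy,
&&l\geq j.
\end{aligned}
\end{equation}
Differentiation shows that $e^{\z_jx}\vw_j(x)$ satisfies \eqref{eq:sys}. Thus
$M(x)e^{Zx}$ is a fundamental matrix of this system.

The exponentials in \eqref{eq:comp} have modulus at most $1$, and
$h_j\in L^1(\R)$. Hence
\begin{equation}\label{eq:lim}
w_{l,j}(-\infty)=\delta_{l,j}\ \text{ for } l\geq j,\qquad
w_{l,j}(+\infty)=t_j\delta_{l,j}\ \text{ for } l\leq j,
\end{equation}
where the transmission coefficients $t_j$ are given by
\[
t_j=1-f_j\int h_j(y)\,dy .
\]
So the bounded matrix $M(x)$ is asymptotically triangular at both infinities,
and its upper left $n\times n$ minor $\mu(x)$ has the limits
\begin{equation}\label{eq:mu}
\mu(-\infty)=1,\qquad \mu(+\infty)=t_1\cdots t_n .
\end{equation}

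\begin{lemma}\label{exist}
Under assumption \eqref{eq:small} a Jost family exists.
\end{lemma}

\begin{proof}
We construct each solution separately, and for each of them we are free to
permute the coordinates with equal $\Re\z_l$. So for $j\leq n$ we may suppose
that $\Re\z_l>\Re\z_j$ for all $l<j$. Then $w_{l,j}(-\infty)=0$ for $l<j$, by
dominated convergence in \eqref{eq:comp}. In view of \eqref{eq:lim}, we can
take $\vu_j=e^{\z_jx}\vw_j$. For $j>n$ we may suppose that $\Re\z_l<\Re\z_j$
for all $l>j$. In the same way $\vw_j(+\infty)=t_j\ve_j$, and $t_j\neq0$ by
\eqref{eq:close}. We take $\vu_j=t_j^{-1}e^{\z_jx}\vw_j$.
\end{proof}

{\bf 3.3.}
Both sides of \eqref{eq:id} can be expressed through the numbers $t_j$.

\begin{lemma}\label{step}
Under assumption \eqref{eq:small} we have $d(K_n)=t_1\cdots t_n$.
\end{lemma}

\begin{proof}
Since $K_0(x,y)=0$ for $x\leq y$, we have $d(K_0)=1$. Let us show that
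$d(K_j)=t_j\,d(K_{j-1})$. Conjugation by $\omega(x)=\rho(x)e^{\z_jx}$ turns
$K_{j-1}$ and $K_j$ into $A$ and $A+F$, where
\begin{align*}
A(x,y)&=\rho(x)^{-1}\vg(x)\,e^{-\z_j(x-y)}E_{j-1}(x-y)\vf\,\rho(y),\\
F(x,y)&=-f_j\,\rho(x)^{-1}g_j(x)\rho(y).
\end{align*}
By \eqref{eq:bound}, $A\in\mathcal K$ and $\|A\|_{\gS_2}\leq\varepsilon<1$. The
kernel $F$ is a product of two functions from $L^2(\R)$, so Lemma~\ref{rule}
applies. Multiplying \eqref{eq:IE} by $\rho^{-1}\vg$, we get
$(I+A)\rho^{-1}h_j=\rho^{-1}g_j$, where $\rho^{-1}h_j\in L^2(\R)$. Hence
$(I+A)^{-1}F$ has the kernel $-f_j\rho(x)^{-1}h_j(x)\rho(y)$, and
\[
\Det\big(I+(I+A)^{-1}F\big)=1-f_j\int h_j(y)\,dy=t_j .\qedhere
\]
\end{proof}

\begin{lemma}\label{wron}
Under assumption \eqref{eq:small} we have $\Delta(+\infty)=t_1\cdots t_n$ for
every Jost family.
\end{lemma}

\begin{proof}
For $j\leq n$, write $\vu_j(x)=M(x)e^{Zx}\mathbf c_j$ with
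$\mathbf c_j\in\mathbb C^N$. Then $e^{Zx}\mathbf c_j=M(x)^{-1}\vu_j(x)\to0$ as
$x\to-\infty$, so the last $N-n$ components of $\mathbf c_j$ vanish. Thus
\[
\{\vu_1,\ldots,\vu_n\}=\{e^{\z_1x}\vw_1,\ldots,e^{\z_nx}\vw_n\}\,C
\]
with a constant $n\times n$ matrix $C$. Take the determinants of the first $n$
rows, divide by $e^{(\z_1+\cdots+\z_n)x}$ and let $x\to-\infty$. By
\eqref{eq:mu}, this gives $\det C=1$. Consequently
\[
\Delta(x)=\det\{\vw_1,\ldots,\vw_n,e^{-\z_{n+1}x}\vu_{n+1},\ldots,
e^{-\z_Nx}\vu_N\}.
\]
As $x\to+\infty$, the first $n$ columns stay bounded and the others tend to
$\ve_{n+1},\ldots,\ve_N$. Hence $\Delta(x)-\mu(x)\to0$, and we use
\eqref{eq:mu} once more.
\end{proof}

By Liouville's formula, $\Delta'(x)=-\vg(x)\vf\,\Delta(x)$. Together with the
last two lemmas, this proves \eqref{eq:id} under assumption \eqref{eq:small}.

\medskip

{\bf 3.4.}
Let now $\vg$ be arbitrary. For $\lambda\in\mathbb C$, put
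$\vg_\lambda(x)=\lambda\vg(x)$ if $|x|<a$ and $\vg_\lambda(x)=\vg(x)$ if
$|x|\geq a$. We fix $a$ so large that $\vg_0$ satisfies \eqref{eq:small}. Then
so does $\vg_\lambda$ for all $\lambda$ near $0$.

The systems \eqref{eq:sys} with the rows $\vg_\lambda$ coincide for
$|x|\geq a$. Therefore the initial data
\begin{equation}\label{eq:data}
\vu_1(-a),\ldots,\vu_n(-a),\qquad \vu_{n+1}(a),\ldots,\vu_N(a)
\end{equation}
of a Jost family for one value of $\lambda$ define a Jost family for every
$\lambda$. By Lemma~\ref{exist} there is such a family for $\lambda=0$, and
hence also for $\lambda=1$.

Take any Jost family for $\lambda=1$, and keep its data \eqref{eq:data} fixed
while $\lambda$ varies. The system is affine in $\lambda$, so its solutions
with fixed initial data are entire functions of $\lambda$. Thus the left-hand
side of \eqref{eq:id} is entire. The right-hand side is entire by
\eqref{eq:HC}, because $K_n$ is also affine in $\lambda$. The two sides agree
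near $\lambda=0$, and hence at $\lambda=1$. We have proved

\begin{proposition}\label{system}
Let \eqref{eq:order} hold, and let $\rho^{-1}g_j\in L^2(\R)$ for all $j$. Then
system \eqref{eq:sys} has a Jost family, and \eqref{eq:id} is true for every
such family.
\end{proposition}

\section{The trace formula and the perturbation determinant}

{\bf 4.1.}
We return to the operator $H$. For $z\notin\sigma(H_0)$, let
$S=\{\z_j^{k-1}\}_{k,j=1}^N$ be the Vandermonde matrix of the roots of
$\z^N=i^Nz$. Its columns are eigenvectors of the companion matrix of this
equation. Hence the substitution
\begin{equation}\label{eq:subst}
(u,u',\ldots,u^{(N-1)})^t=S\vu,\qquad \vf=i^NS^{-1}\ve_N,\qquad
\vg=(v_1,\ldots,v_N)S
\end{equation}
transforms the equation $i^{-N}u^{(N)}-zu=h$ into $\vu'=Z\vu+\vf h$. We also
have $Vu=\vg\vu$ and $\vg\vf=i^Nv_N$.

Taking $h=-Vu$, we obtain system \eqref{eq:sys}. The two notions of a Jost
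family correspond to each other under \eqref{eq:subst}, and $\Delta(x)$ equals
the normalized Wronskian \eqref{eq:Delta}.

Next, take $h\in L^2(\R)$ and $u=R_0(z)h$. The only solution of
$\vu'=Z\vu+\vf h$ in $L^2$ is the convolution of $E_n\vf$ with $h$. Therefore
$K_n$ is the kernel of $VR_0(z)$. We denote it by $K_z$ and write it as
\begin{equation}\label{eq:Kz}
K_z(x,y)=\sum_{k=1}^Nv_k(x)b_k(x-y,z),\qquad (b_1,\ldots,b_N)^t=SE_n\vf .
\end{equation}
In particular, the operators $VR_0(z)$ and $\rho^{-1}VR_0(z)$ belong to
$\gS_2$, and so does the operator $R_0(z)\rho$ with kernel $b_1(x-y,z)\rho(y)$.
It follows that $H$ is closed and, by Weyl's theorem,
$\sigma(H_0)\subset\sigma(H)$. Since $H-z=(I+VR_0(z))(H_0-z)$, a point
$z\notin\sigma(H_0)$ is regular for $H$ exactly when $I+VR_0(z)$ is invertible,
that is, when $d(K_z)\neq0$.

The resolvent identity
\begin{equation}\label{eq:res}
R_0(z)=R_0(z_0)\big(I+(z-z_0)R_0(z)\big)
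\end{equation}
shows that $VR_0(z)$ is analytic in $\gS_2$. The numbers $b_k(0,z)$ are
analytic as well: they are the components of $-i^NSP_nS^{-1}\ve_N$, which does
not depend on the order of the roots within each half-plane, and the roots are
locally analytic and never cross the imaginary axis. By \eqref{eq:HC}, $d(K_z)$
is analytic. Thus Proposition~\ref{system} gives

\begin{theorem}\label{thm:W}
Let \eqref{eq:V} hold and $z\notin\sigma(H_0)$. Then Jost families exist, and
each of them satisfies \eqref{eq:main}. In particular, $\Delta(x,z)$ does not
depend on the family, is analytic in $z$, and vanishes if and only if
$z\in\sigma(H)$.
\end{theorem}

{\bf 4.2.}
Fix $z_0\notin\sigma(H)$ and put $X=(I+VR_0(z_0))^{-1}$. Then
$R(z_0)=R_0(z_0)X$ and
\[
T:=R_0(z_0)-R(z_0)=R(z_0)VR_0(z_0)
=\big(R_0(z_0)\rho\big)\big(\rho^{-1}VR_0(z_0)\big)X\in\gS_1 .
\]

By \eqref{eq:Kj}, on each half-line the functions $b_k(\cdot,z)$ are linear
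combinations of decaying exponentials. They are continuous from the left, and
their jumps at $0$ form the vector $S\vf=i^N\ve_N$, which does not depend on
$z$. Hence all differences $b_k(\cdot,z)-b_k(\cdot,z_0)$ are continuous and
belong to $\HH^1(\R)$. By \eqref{eq:Kz} and Lemma~\ref{trcl}, we may apply
Lemma~\ref{rule} to $A=K_{z_0}$ and $F=K_z-K_{z_0}$. As an operator,
$F=(z-z_0)VR_0(z)R_0(z_0)$. The exponential in \eqref{eq:main} does not depend
on $z$, and so
\[
\frac{\Delta(x,z)}{\Delta(x,z_0)}
=\Det\big(I+(z-z_0)XVR_0(z)R_0(z_0)\big).
\]
The factor $R_0(z_0)$ can be moved to the left, because by \eqref{eq:res}
\[
R_0(z_0)XVR_0(z)=R(z_0)VR_0(z)=T+(z-z_0)TR_0(z)\in\gS_1 .
\]
Therefore, as $z\to z_0$,
\begin{align*}
\frac{\Delta(x,z)}{\Delta(x,z_0)}
&=\Det\big(I+(z-z_0)R(z_0)VR_0(z)\big)\\
&=1+(z-z_0)\Tr T+O(|z-z_0|^2).
\end{align*}
The first line identifies the ratio of the Wronskians with the generalized
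perturbation determinant. The second line is \eqref{eq:trace} at the point
$z_0$. This proves

\begin{theorem}\label{thm:trace}
Let \eqref{eq:V} hold. Then for every $z\notin\sigma(H)$ the operator
$R(z)-R_0(z)$ is of trace class, and \eqref{eq:trace} is true for all $x\in\R$.
\end{theorem}

{\bf 4.3.}
Finally, let $v_N=0$. Then \eqref{eq:Kz} contains only the functions $b_k$ with
$k<N$. They have no jumps and so belong to $\HH^1(\R)$. By Lemma~\ref{trcl}, we
may apply Lemma~\ref{rule} to $A=0$ and $F=K_z$, which gives
$d(K_z)=\Det(I+VR_0(z))$. Substituting this into \eqref{eq:main}, we obtain

\begin{theorem}\label{thm:PD}
Let \eqref{eq:V} hold and $v_N=0$. Then for every $z\notin\sigma(H_0)$ the
operator $VR_0(z)$ is of trace class, and \eqref{eq:PD} is true for all
$x\in\R$.
\end{theorem}

\end{document}
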